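\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{A.}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\LARGE\bf THE RATE OF CONVERGENCE OF EMPIRICAL CENTROID FICTITIOUS PLAY IN POTENTIAL GAMES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper studies how fast empirical centroid fictitious play (ECFP), and its special case fictitious play (FP), approach equilibrium in a finite potential game. No assumption is made on regularity, concavity or tie-breaking. The Nash gap after $t$ rounds is shown to be $O((\log t/t)^{2/3})$. The potential and the averaged gap converge at rate $O(\log t/t)$, as does the gap itself when there are two players. The same rates hold for distributed ECFP, and corresponding rates are given when the players' estimates have polynomially decaying errors. The exponent $2/3$ is shown to be optimal even for error-free play with unique best responses, and the empirical distribution in these examples does not converge to a point. When estimation errors are admitted, the general bounds are attained exactly, logarithms included. Finally, a conjecture of Harris on continuous-time FP is disproved as a statement about distance to equilibrium, and its analogue for the potential is proven.
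\end{abstract}

\section{Introduction}
In fictitious play (FP), each player best responds to the empirical distributions of her opponents. Empirical centroid fictitious play (ECFP), introduced by Swenson, Kar and Xavier \cite{SKX}, groups interchangeable players into classes and lets each player respond to the class averages. FP is the case in which every class is a singleton.

The main theorem of \cite{SKX} states that in a permutation invariant potential game the centroid approaches the set of symmetric equilibria, even if the players know it only up to an error $O(t^{-r}\log t)$. The theorem gives no rate. Its proof, like that of Monderer and Shapley for FP \cite{MS}, shows that the Nash gaps $G_t$ satisfy $\sum_t G_t/t<\infty$. This yields only $\min_{s\le t}G_s=O(1/\log t)$. We ask how fast $G_t$ itself must tend to zero.

The paper makes two main contributions.

\textbf{Main Contribution 1: We prove a polynomial rate for ECFP and FP in every potential game.} For exact or distributed play, $G_t=O((\log t/t)^{2/3})$. With two players, $G_t=O(\log t/t)$. The exponents do not depend on the payoffs or on the number of actions, and the first does not depend on the number of players or classes. The theorem covers all estimation errors permitted in \cite{SKX}.

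\textbf{Main Contribution 2: We show that the rate is optimal.} For each $\varepsilon>0$ we give a game in which exact FP meets no ties and $G_t\ge t^{-2/3-\varepsilon}$ infinitely often. Among processes with estimation errors, the general upper bound is attained up to a constant factor for every error rate considered.

\subsection{Related Work}
The convergence theorem of \cite{SKX} was extended to arbitrary vanishing errors and general step sizes in \cite{SKX2,SKXL}. These results are qualitative.

Harris \cite{Harris} conjectured a rate for continuous-time FP in weighted potential games. In the form recorded in \cite{SK}, the conjecture says that every path is within $ce^{-\tau}$ of the equilibrium set at time $\tau$, where $c$ depends on the path. Swenson and Kar \cite{SK} prove this for almost every exact potential game and almost every initial condition. Panageas et al.\ \cite{PPSC} show that FP can take time exponential in the number of actions to approach equilibrium. That result concerns the constant in a rate, whereas ours concern the order in $t$ for a fixed game.

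In zero-sum games there is no universal exponent. Following Wang \cite{Wang}, Abernethy, Lazarsfeld and Wibisono \cite{ALW} obtain a gap $\Theta(t^{-1/k})$ for every $k\geq 2$, without ties. Both papers offset the scores by means of an action that is played only once, a device that we also use. Moon \cite{Moon} shows that zero-sum FP need not converge to a point.

ECFP is a Frank--Wolfe iteration with step $1/(t+1)$ on a polynomial that need not be concave. For such iterations Harks \cite{Harks} proves an $O(1/t)$ rate under monotonicity and coercivity assumptions. Bolte, Combettes and Pauwels \cite{BCP} give smooth convex problems on which Frank--Wolfe iterates fail to converge.

Our proof adapts two classical ideas. One is to derive a {\L}ojasiewicz-type gradient inequality from curve selection (see \cite{BCR,Kurdyka}, and \cite{RZ} for the use of such inequalities with Frank--Wolfe variants). Here we need the inequality with the sharp constant $1$. The other is the level-set halving argument of John and Nirenberg \cite{JN}, which we apply to an approximate Hermite--Hadamard inequality satisfied by the gap.

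Section \ref{sec:prelim} fixes notation. Section \ref{sec:main} proves the main theorem, and Section \ref{sec:dist} applies it to distributed ECFP. Section \ref{sec:lower} gives the lower bounds. Section \ref{sec:gen} treats weighted potentials and continuous time, and Section \ref{sec:conc} concludes. Four lemmas are proven in the appendix.

\section{Preliminaries}\label{sec:prelim}
\subsection{Game Theoretic Setup}
There are $n$ players. Player $i$ has a finite action set $Y_i$ and a utility $U_i$. Functions of pure profiles are extended multilinearly to arbitrary real vectors.

\begin{assumption}\label{A1}
The game has an exact potential $\Phi$; that is, $U_i-\Phi$ does not depend on the action of player $i$. The players are partitioned into classes. Players in one class have the same action set, and $\Phi$ is unchanged when two of them exchange actions.
\end{assumption}

The partition into singletons is always allowed. Let $X$ be the product of the strategy simplices, with one factor for each class. We identify $x\in X$ with the profile in which each player uses the strategy of her class. Define the polynomial $f$ and the \emph{Nash gap} $G$ by
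\[
f(x)=\Phi(x),\qquad G(x)=\sum_{i=1}^n\max_{y_i\in Y_i}\big[U_i(y_i,x_{-i})-U_i(x)\big].
\]
The set of symmetric Nash equilibria is $SNE=\{x\in X:G(x)=0\}$. For singleton classes it is the set $NE$ of all equilibria.

The linear form $\Phi(\cdot,x_{-i})$ is the same for all players $i$ in a class. Hence, if $s\in X$ lists the class averages of a profile $(a_1,\dots,a_n)$, the product rule gives
\begin{equation}\label{eq:grad}
\ip{\nabla f(x)}{s-x}=\sum_i\big[\Phi(a_i,x_{-i})-\Phi(x)\big],\qquad\text{and so}\qquad G(x)=\max_{v\in X}\ip{\nabla f(x)}{v-x}.
\end{equation}
The function $G$ is nonnegative, Lipschitz and semialgebraic. It vanishes at the maximizers of $f$.

\subsection{Repeated Play}
Let $a_i(t)$ be the action of player $i$ at time $t$, viewed as a vertex of her simplex, and let $q_i(t)=t^{-1}\sum_{s\le t}a_i(s)$. The \emph{centroid} $x(t)\in X$ lists the class averages of the $q_i(t)$. Each player holds an estimate $\hat x^i(t)$ of $x(t)$, which, as in \cite{SKX}, need not lie in $X$. In an \emph{ECFP process} the first actions are arbitrary and
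\[
a_i(t+1)\in\arg\max_{y_i\in Y_i}U_i\big(y_i,\hat x^i_{-i}(t)\big),
\]
with ties broken in any way.

\begin{assumption}\label{A2}
$\|\hat x^i(t)-x(t)\|=O(\eta(t))$ for all $i$, where $\eta(t)=t^{-r}\log^\kappa(t+1)$, $0<r\le1$ and $\kappa\ge0$.
\end{assumption}

The error assumption of \cite{SKX} is covered by $\kappa=1$. A process is \emph{exact} if $\hat x^i(t)=x(t)$; for such a process we take $\eta(t)=1/t$. Our rates are expressed through the mean error
\[
\omega(t)=\frac1t\sum_{s\le t}\eta(s)\asymp\begin{cases}\eta(t),&r<1,\\ \eta(t)\log t,&r=1.\end{cases}
\]
We write $f_t=f(x(t))$ and $G_t=G(x(t))$. The letters $C$ and $c$ denote positive constants that do not depend on time and may change from line to line.

\section{Rate of Convergence of ECFP}\label{sec:main}
The main result is the following.

\begin{theorem}\label{thm:main}
Consider an ECFP process for which \textbf{A.\ref{A1}} and \textbf{A.\ref{A2}} hold. Then
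\begin{enumerate}
\item[(i)] $f_t$ has a limit $f^*$, and $|f_t-f^*|=O(\omega(t))$;
\item[(ii)] $t^{-1}\sum_{s=t}^{2t}G_s=O(\omega(t))$;
\item[(iii)] $G_t=O(\omega(t)^{2/3})$;
\item[(iv)] if $\Phi$ is a sum of terms that each involve at most two players, then $G_t=O(\eta(t)\log t)$;
\item[(v)] $d(x(t),SNE)=O(t^{-\alpha})$ for some $\alpha>0$ that depends only on the game, the partition and $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $s(t)\in X$ list the class averages of the actions $a_i(t+1)$, so that
\begin{equation}\label{eq:update}
x(t+1)=x(t)+\frac{s(t)-x(t)}{t+1}.
\end{equation}
By \textbf{A.\ref{A2}}, each $a_i(t+1)$ is within $O(\eta(t))$ in payoff of a best response to $x(t)$. By \eqref{eq:grad}, $\ip{\nabla f(x(t))}{s(t)-x(t)}=G_t+O(\eta(t))$. Since $1/t=O(\eta(t))$, Taylor's formula gives
\begin{equation}\label{eq:step}
f_{t+1}-f_t=\frac{G_t+O(\eta(t))}{t+1}.
\end{equation}
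Now $f$ is bounded, $G\ge0$, and $\sum_{s\ge t}\eta(s)/s=O(\eta(t))$. Hence $f_t$ converges to some $f^*$, and
\begin{equation}\label{eq:tail}
h_t:=f^*-f_t=\sum_{s\ge t}\frac{G_s}{s+1}+O(\eta(t)).
\end{equation}

\emph{Parts (i) and (ii).} By Lemma \ref{lem:gap} in the appendix, there is $\sigma>0$ such that $G_t\ge h_t-Ch_t^{1+\sigma}$ whenever $t$ is large and $h_t>0$. Put $h_t^+=\max(h_t,0)$ and $H_t=th_t^+$. By \eqref{eq:step},
\[
(t+1)h_{t+1}\le th_t+(h_t-G_t)+C\eta(t).
\]
Whatever the sign of $h_t$, it follows that for large $t$
\[
H_{t+1}\le(1+\beta_t)H_t+C\eta(t),\qquad \beta_t=C(h_t^+)^\sigma/t.
\]
Since $h_t\to0$, we have $\beta_t\le1/(2t)$ eventually. Using $\eta(s)=O(s^{-r/3})$, we obtain
\[
H_t=O\Big(t^{1/2}\sum_{s\le t}s^{-1/2}\eta(s)\Big)=O(t^{1-r/3}).
\]
Therefore $\sum_t\beta_t<\infty$, and the same recursion gives $H_t=O(\sum_{s\le t}\eta(s))$. Thus $h_t\le C\omega(t)$. By \eqref{eq:tail} we also have $h_t\ge-C\eta(t)$, which proves (i). Part (ii) follows from (i) and \eqref{eq:tail}.

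\emph{Parts (iii) and (iv).} Set $L=0$ under the hypothesis of (iv), and $L=1$ otherwise. If $L=0$, then $f$ has degree at most two on the affine hull of $X$. Fix a large time $T$. For $u\ge0$, let $M(u)$ be the number of times in the maximal run of consecutive times that contains $T$ and on which $G_t>u$. Set $M(u)=0$ if $G_T\le u$. Lemma \ref{lem:halve} states that if $1\le M(u)\le T/4$, then
\begin{equation}\label{eq:halve}
M(u')\le M(u)/2\qquad\text{for}\qquad u'\ge u+C\big[(u+L)(M(u)/T)^2+\eta(T)\big].
\end{equation}

Let $0<\lambda\le1/4$. If $M(u)>\lambda T$, then more than $\lambda T$ times in $[T/2,2T]$ have $G_t>u$. By (ii), this is impossible for $u=u_0:=C\omega(T)/\lambda$ with $C$ large. Hence $M(u_0)\le\lambda T$. Define
\[
u_{j+1}=u_j+C\big[(u_j+L)\lambda^24^{-j}+\eta(T)\big].
\]
By \eqref{eq:halve} and induction, $M(u_j)\le2^{-j}\lambda T$. For $J=\lceil\log_2T\rceil$ this forces $M(u_J)=0$. The product $\prod_j(1+C\lambda^24^{-j})$ is bounded, so
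\[
G_T\le u_J\le C\Big(\frac{\omega(T)}{\lambda}+L\lambda^2+\eta(T)\log T\Big).
\]
Taking $\lambda=\omega(T)^{1/3}$ proves (iii). Taking $\lambda=1/4$ when $L=0$ proves (iv).

\emph{Part (v).} The functions $G$ and $d(\cdot,SNE)$ are continuous and semialgebraic on the compact set $X$, and they have the same zeros. The {\L}ojasiewicz inequality \cite[Section 2.6]{BCR} gives an integer $\ell$ with $d(x,SNE)^\ell\le CG(x)$ on $X$. Now apply (iii).
\end{proof}

For exact play $\omega(t)\asymp\log t/t$, which gives the rates announced in the introduction. The constants necessarily depend on the process, as Harris \cite{Harris} observed in continuous time. For instance, in the $2\times2$ game with $\Phi=y_1y_2$ and $y_i\in\{0,1\}$, FP can rest at $(0,0)$ for any length of time and then leave.

\section{Distributed Implementation of ECFP}\label{sec:dist}
The distributed algorithm of \cite{SKX} uses a single class. Let $Q(t)$ and $\hat Q(t)$ be the matrices with rows $q_i(t)$ and $\hat x^i(t)$. The players communicate over a graph and compute
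\[
\hat Q(1)=WQ(1),\qquad \hat Q(t+1)=W\big(\hat Q(t)+Q(t+1)-Q(t)\big),
\]
where $W$ is doubly stochastic, irreducible and aperiodic. Their estimation error is bounded in \cite{SKX} by $O(\log t/t)$. The logarithm can be removed, so the distributed algorithm has the same rates as the exact one.

\begin{theorem}
Under \textbf{A.\ref{A1}}, distributed ECFP satisfies $\|\hat x^i(t)-x(t)\|=O(1/t)$. Hence Theorem \ref{thm:main} holds with $\eta(t)=1/t$, and $G_t=O((\log t/t)^{2/3})$.
\end{theorem}

\begin{proof}
Let $E(t)=\hat Q(t)-\mathbf 1x(t)^\top$. Then $E(t+1)=W(E(t)+D(t))$, where
\[
D(t)=(I-\mathbf 1\mathbf 1^\top/n)(Q(t+1)-Q(t))=O(1/t).
\]
The columns of $E(1)$ and $D(t)$ sum to zero. On such vectors $W^j$ has norm at most $C\lambda^j$ for some $\lambda<1$. Therefore $\|E(t)\|\le C\sum_{j<t}\lambda^j/(t-j)=O(1/t)$.
\end{proof}

\section{Optimality of the Rate}\label{sec:lower}
We describe games by polynomials. Let $F$ have degree at most $n$ on a polytope $Z$. Lemma \ref{lem:real} provides a symmetric $n$-player game with identical interests whose actions are the vertices of $Z$. In this game, single-class ECFP has the following form. The \emph{state} $\zeta(t)\in Z$ is the average of the vertices played so far. A best response is a vertex that maximizes $\ip{\nabla F(\zeta(t))}{\cdot}$. Moreover,
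\[
f_t=F(\zeta(t)),\qquad G_t=\max_{v\in Z}\ip{\nabla F(\zeta(t))}{v-\zeta(t)}.
\]
In our examples all players choose the same vertex, so the process is also an FP process.

If $Z$ is a product, the vertex is chosen separately in each factor. \emph{Round} $t$ is the step from time $t$ to time $t+1$. A coordinate with range $[0,1]$ is \emph{played} in a round if it equals $1$ in the chosen vertex, and is \emph{idle} otherwise.

\subsection{Exact Play}
\begin{theorem}\label{thm:exact}
For each integer $m\ge2$ there is a symmetric identical interests game, with $3m$ players and $32$ actions per player, that has the following property. After a prescribed common first action, exact ECFP and FP coincide, every best response is unique, $x(t)$ does not converge, and
\[
\limsup_{t\to\infty}\ t^{2m/(3m-2)}G_t>0.
\]
\end{theorem}

The exponent tends to $2/3$ as $m\to\infty$. In the construction, the $O(1/t)$ fluctuations of discrete play drive a slow oscillation of a quantity $\theta$. Each swing of $\theta$ triggers a short run of a rarely used action, and the gap is large during that run.

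\begin{proof}
Let $Z=Z_0\times[0,1]^3$, with coordinates $(z,y_1,y_2)\in Z_0$ and $(w,\delta,b)\in[0,1]^3$. Here $Z_0$ is the tetrahedron with \emph{upper} vertices $(1,\pm1,0)$ and \emph{lower} vertices $(0,0,\pm1)$. Put $k=3m-2$, $\gamma=10^{-7}$, $a=1-2\gamma$ and $\mu=\gamma/100$. Define
\begin{gather*}
\varphi=y_1y_2+\tfrac a2(y_2^2-y_1^2)+w(\Lambda_2y_2-\Lambda_1y_1),\\
p=z-z_0-\varepsilon\varphi,\qquad \theta=8(z-z_0)/\varepsilon,\qquad \rho=\delta^m,\\
F=-\frac{p^2}2+w(\delta-3)-\frac{\delta^{k+1}}{k+1}+\lambda\Big(\theta\rho^2b+\frac{(\rho-b)^3}3\Big).
\end{gather*}
This polynomial has degree $3m$. Choose $\Lambda_1\in(1000,1001)$, $\Lambda_2\in(9,10)$ and $z_0\in(\frac12-\mu,\frac12+\mu)$. Then choose $\varepsilon>0$ small, and finally $\lambda>0$ small, as required below. Each choice is made from an interval, so we may take the five numbers to be algebraically independent over $\mathbb Q$. The first action is $(z,y_1,y_2,w,\delta,b)=(1,1,0,1,1,0)$.

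For small $\varepsilon$ we have $\partial_wF<0$ on $Z$, so $w(t)=1/t$. The other derivatives are
\begin{gather*}
\partial_\delta F=w-\delta^k+\lambda m\delta^{m-1}\big(2\theta\rho b+(\rho-b)^2\big),\qquad
\partial_bF=\lambda D,\quad D:=\theta\rho^2-(\rho-b)^2,\\
\partial_zF=-p+8\lambda\rho^2b/\varepsilon,\qquad \partial_{y_1}F=-\varepsilon pu_1,\qquad \partial_{y_2}F=\varepsilon pu_2,
\end{gather*}
where $u_1=ay_1-y_2+\Lambda_1w$ and $u_2=y_1+ay_2+\Lambda_2w$. We take $\varepsilon$ so small that $\varepsilon|u_i|\le1/4$.

\emph{Step 1: there are no ties.} The state is rational and $w,\delta>0$. By algebraic independence, $\theta$ is irrational and $p,u_1,u_2,D$ are nonzero. The coefficient of $\lambda$ in $\partial_\delta F$ is nonzero and does not involve $\lambda$, so $\partial_\delta F\ne0$. A tie between an upper and a lower vertex would mean
\[
8\lambda\rho^2b/\varepsilon=p(1\pm\varepsilon u_1\pm\varepsilon u_2).
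\]
This is impossible, because the right side is nonzero and does not involve $\lambda$. Thus best responses are unique, and all players act alike.

\emph{Step 2: the size of $\delta$ and $b$.} Let $B=1+2\cdot3^m(1+\sqrt{8/\varepsilon})$. We show by induction that, for small $\lambda$,
\begin{equation}\label{eq:size}
\delta(t)\le3t^{-1/k},\qquad b(t)\le Bt^{-m/k}.
\end{equation}
Both bounds hold at $t=1$. An idle coordinate is multiplied by $t/(t+1)$, which preserves its bound.

Under \eqref{eq:size}, the last term of $\partial_\delta F$ has absolute value at most $\lambda Ct^{-1-1/k}$, with $C$ independent of $\lambda$. So for small $\lambda$, $\delta$ is played only if $\delta^k\le2/t$. Similarly, $b$ is played only if $b\le(1+\sqrt{8/\varepsilon})\rho$. Playing a coordinate adds at most $1/(t+1)$ to it, so \eqref{eq:size} holds at $t+1$.

It follows that $t\,\partial_\delta F=1-t\delta^k+o(1)$. Lemma \ref{lem:track} gives $\delta\sim t^{-1/k}$, and hence $\rho\sim t^{-m/k}$.

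\emph{Step 3: the choice in $Z_0$.} Let $J=\lceil1/\mu\rceil$. Choose $\sigma\in(0,1/10)$ such that $jz_0$ is at distance at least $3\sigma$ from the integers for $1\le j\le J$. Put $P(t)=tp(t)$. The increments of $t\varphi(t)$ are bounded independently of $\varepsilon$ and $\lambda$. So for small $\varepsilon$,
\begin{equation}\label{eq:P}
P(t+1)-P(t)=\mathbf 1\{\text{an upper vertex is chosen}\}-z_0+e_t,\qquad |e_t|\le\min(\mu,\sigma/J).
\end{equation}
By \eqref{eq:size} we may take $\lambda$ so small that $8\lambda t\rho^2b/\varepsilon\le\sigma/2$ for all $t$. Comparing the four vertices then shows the following.
\begin{itemize}
\item If $P\le-\sigma$, the vertex $(1,\operatorname{sign}u_1,0)$ is chosen.
\item If $P\ge\sigma$, the vertex $(0,0,\operatorname{sign}u_2)$ is chosen.
\end{itemize}
Call the remaining rounds \emph{bad}. By \eqref{eq:P}, $|P|\le1$ at all times, and any two bad rounds are more than $J$ apart.

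Hence any $j$ consecutive rounds contain at most $\mu j+1$ bad ones, and the number of upper choices among them is within $2\mu j+2$ of $j/2$. Put $S=(ty_1,ty_2)$ and $E_j=4\mu j+4$. The change $\Delta S$ over these rounds satisfies
\begin{equation}\label{eq:S}
|\Delta S_i|\le j/2+E_j,\qquad\text{and}\qquad |\Delta S_i-s_ij/2|\le E_j\ \text{ if $u_i$ has constant sign $s_i$}.
\end{equation}

\emph{Step 4: $\theta$ oscillates.} Put
\[
V=(tu_1,tu_2)=(aS_1-S_2+\Lambda_1,\ S_1+aS_2+\Lambda_2).
\]
Each coordinate of $V$ moves by at most $1$ per round. Suppose that at some time $t_i$
\begin{equation}\label{eq:entry}
V_1\ge\max(1000,t_i/2),\qquad 10\le V_2\le11.
\end{equation}
This holds at $t_0=1$.

As long as both coordinates are positive, \eqref{eq:S} shows that $j$ rounds change $V$ by $(-\gamma j,(1-\gamma)j)$, with an error of at most $0.08\gamma j+8$ in each coordinate. So $V_2$ stays positive, and $V_1$ first becomes nonpositive after a finite number $j_0\ge0.9V_1(t_i)/\gamma$ of rounds. At that time $V_2\ge0.9j_0$.

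During the next $20/\gamma\le j_0/45$ rounds $V_2$ remains positive. By \eqref{eq:S}, $V_1$ falls by more than $10$ over these rounds, whatever its sign. Let $t_{i+1}$ be the first time after $t_i$ at which $V_1\le-10$. Then $t_{i+1}\le1.1j_0$ and $V_2(t_{i+1})\ge0.87j_0$. Thus \eqref{eq:entry} holds at $t_{i+1}$ for the rotated vector $(V_2,-V_1)$.

The estimates \eqref{eq:S} and the relation between $\Delta V$ and $\Delta S$ are invariant under this rotation, so the argument repeats. We obtain times $t_0<t_1<\cdots$ such that the signs $(s_1,s_2)$ of $V$ are constant on $[t_i,10^6t_i]$ and satisfy $s_1s_2=(-1)^i$.

On $I_i=[10^3t_i,10^6t_i]$, \eqref{eq:S} gives $|y_l-s_l/2|\le0.01$ for $l=1,2$. Since $\theta=8\varphi+O(1/t)$, for large $i$ we have
\begin{equation}\label{eq:osc}
\theta\ge3/2\ \text{ on $I_i$ for even $i$},\qquad \theta<0\ \text{ on $I_i$ for odd $i$}.
\end{equation}
As $\theta$ is an affine function of $x(t)$, the centroid does not converge. Also $|\varphi|\le3/4+o(1)$, so $\theta\le7$ for large $t$.

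\emph{Step 5: the gap.} For large $t$, the coordinate $b$ is played only if $b\le(1+\sqrt7)\rho$. An idle round multiplies $t^{m/k}b$ by at most $(t/(t+1))^{1/2}$, because $m/k\le1/2$. Hence $t^{m/k}b\le4$ eventually.

Let $i$ be large and odd. By \eqref{eq:osc}, $b$ is idle throughout $I_i$. So $b\le\rho/4$ from the end of $I_i$ up to the next round $t'$ in which $b$ is played. By \eqref{eq:osc} again, that round comes no later than the start of $I_{i+1}$.

Write $\rho'=\rho(t')$ and consider the $\lfloor\rho't'/4\rfloor$ rounds starting at $t'$. Throughout them $t\sim t'$, $\rho\sim\rho'$ and $b\le\rho'/2$. In one round $\theta$ changes by $O(1/t)$, and $\rho=\delta^m$ changes by $o(1/t)$. If $b$ is played, it increases by $(1-o(1))/t$. In that case $(\rho-b)^2$ falls by at least $(1-o(1))\rho'/t'$, while $\theta\rho^2$ changes by $o(\rho'/t')$. So $D$ increases by at least $\rho'/(2t')$.

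Since $D(t')>0$, induction shows that $b$ is played in all these rounds. At their end $D\ge\rho'^2/9$, and therefore
\[
G_t\ge(1-b)\lambda D\ge c\,t^{-2m/k}.\qedhere
\]
\end{proof}

\subsection{Play with Estimation Errors}
Within the class of processes covered by Theorem \ref{thm:main}, the logarithms are needed as well.

\begin{theorem}\label{thm:pert}
For every $r\in(0,1]$ and $\kappa\ge0$ there are a symmetric six-player identical interests game and an ECFP process satisfying \textbf{A.\ref{A2}} for which none of the bounds (i)--(iii) of Theorem \ref{thm:main} holds with $o$ in place of $O$. If $r=1$, there is also a two-player example with $G_t\ge c\,\eta(t)\log t$ for all large $t$.
\end{theorem}

\begin{proof}
Take coordinates $\xi=(v,\theta,c_1,c_2,c_3,c_4,\rho,b)\in[-2,2]^2\times[0,1]^6$, and put
\begin{gather*}
g(v)=(1+v)^2(2-v)/4,\qquad A=c_1(1+\theta)+c_2(1-\theta),\qquad A'=c_3(1+\theta)+c_4(1-\theta),\\
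\Psi=\rho^3-\rho b^2+b^3,\qquad F_0=-g(v)A-g(-v)(A'+\Psi).
\end{gather*}
Then $0\le g\le1$, $g(1)=1$, $g(-1)=0$ and $g'(v)=\frac34(1-v^2)$. We will use
\[
\partial_vF_0=g'(v)(A'+\Psi-A),\qquad \partial_\rho F_0=g(-v)(b^2-3\rho^2),\qquad \partial_bF_0=g(-v)\,b(2\rho-3b).
\]

Call a path \emph{admissible} if, for some fixed $K$, each coordinate $\xi_j$ takes its upper endpoint only when $\partial_jF_0>-K\eta(t)$, and its lower endpoint only when $\partial_jF_0<K\eta(t)$. Adjoin coordinates $w_j\in[0,1]$ that start at $0$, and let $F=F_0+\sum_jw_j(\xi_j-3)$. This polynomial has degree six, and no $w_j$ is ever played. An estimate that reports $w_j=\pm K\eta(t)$ in place of $0$ shifts the derivative in $\xi_j$ by that amount. By Lemma \ref{lem:real}, every admissible path is therefore an ECFP process satisfying \textbf{A.\ref{A2}}. Any finite initial segment is admissible if $K$ is large.

We now construct the path. Each of $v$ and $\theta$ is either \emph{held} within $O(1/t)$ of $1$ or $-1$, or moved at full speed from one of these values to the other. A move multiplies the time by $3+o(1)$. The other coordinates are idle unless we say otherwise.

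Put $N_j=tc_j$ and $\nu(t)=\lceil t\eta(t)\rceil$. A \emph{lap} for $(c_1,c_2)$ starting at time $t$ plays $c_1$ for $\nu(t)$ rounds with $\theta$ held at $-1$. It then moves $\theta$ to $1$, plays $c_2$ for the same number of rounds, and moves $\theta$ back. Laps for $(c_3,c_4)$ are defined likewise. The $c_j$ are played only during laps.

These choices for $\theta$ and the $c_j$ are admissible. Indeed, $|N_1-N_2|$ and $|N_3-N_4|$ never exceed $\nu(t)$, so $\partial_\theta F_0=O(\eta(t))$. Moreover $\partial_{c_j}F_0\le C/t$ always, and $|\partial_{c_j}F_0|\le C/t$ when $c_j$ is played. Holding $v$ is admissible because then $g'(v)=O(1/t)$.

A lap multiplies the time by a factor between $2$ and $C$. It follows that $N_j=O(\nu(t)\log t)=o(t)$. It also follows that consecutive laps from time $t_1$ to time $t_2$ add at least $c\sum_{t_1\le s<t_2}\eta(s)$ to both counts.

The path consists of cycles. Each cycle starts with $v$ held at $1$, with all $N_j$ equal, and with $b\le\rho$. For the first cycle we take $N_j=\rho=b=0$. The inequality $b\le\rho$, and hence $0\le\Psi\le\rho^3$, will hold throughout.
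\begin{enumerate}
\item Run laps for $(c_1,c_2)$ until a large time $T/2$, and then wait until time $T$. Since $\sum_s\eta(s)=\infty$, we can arrange that $N_1-N_3\ge c_0T\omega(T)$, with $c_0>0$ independent of the cycle. While $v$ is held at $1$ we have $g(-v)=O(t^{-2})$, so any choices for $\rho$ and $b$ are admissible.

\item Play $\rho$ until it reaches $R=(c_0\omega(T))^{1/3}$. This takes $o(T)$ rounds. The count $tb$ has not changed during the cycle, so for large $T$ we have $b=o(\rho)$ and $2\rho b\le1/t$.

\item Move $v$ to $-1$ and hold it there. The move is admissible because
\[
\Psi\le\rho^3\le2c_0T\omega(T)/t\le A-A'.
\]
Leaving $\rho$ and $b$ idle is admissible because $\partial_\rho F_0\le0$ and $\partial_bF_0\le1/t$. At the end $t\sim3T$ and $\rho\sim R/3$.

\item Play $b$ until $b\ge2\rho/3$. This is admissible since $\partial_bF_0\ge0$, and it takes $o(T)$ rounds. On the way $b$ passes through $(1/3+o(1))\rho$, where
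\[
G_t\ge(1-b)\partial_bF_0\ge\rho^2/4\ge c\,\omega(t)^{2/3}.
\]
Afterwards $b/\rho$ stays constant in $[2/3,1]$, so both coordinates may remain idle.

\item Run laps for $(c_3,c_4)$, shortening the last one, until all $N_j$ are equal. Now $A=A'$ and $\Psi\ge0$, so $v$ may be moved back to $1$.
\end{enumerate}

Phase 4 shows that (iii) is attained. Since $c_j,\rho,b\to0$, we have $f^*=0$. During the wait in phase 1, $f_t\le-g(v)A$ and
\[
G_t\ge-c_1\partial_{c_1}F_0-c_2\partial_{c_2}F_0=g(v)A\ge c\,\omega(t).
\]
Hence (i) and (ii) are attained too.

For the last claim take $F_0=-A$ in the coordinates $(\theta,c_1,c_2)$, so that $F$ has degree two, and run laps forever. Then $G_t\ge A\ge c\,\omega(t)$ for all large $t$. When $r=1$ we have $\omega(t)\asymp\eta(t)\log t$.
\end{proof}

\subsection{Distance to Equilibrium}\label{sec:distance}
The exponent $\alpha$ in Theorem \ref{thm:main}(v) must depend on the game. Fix $k\ge2$. Let players $0,1,\dots,k+1$ have actions $\{0,1\}$, let $p_i$ be the probability that player $i$ uses action $1$, and let the common utility be
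\begin{equation}\label{eq:slow}
\Phi=p_0\Big(\sum_{i=1}^{k+1}p_i-k-2\Big)-\prod_{i=1}^{k+1}p_i.
\end{equation}
Action $1$ is strictly dominated for player $0$. For $i\ge1$ we have $\partial_i\Phi=p_0-\prod_{j\ge1,\,j\ne i}p_j$. So every equilibrium has $p_0=0$, and $p_i=0$ for some $i\ge1$.

Run FP from the profile $(1,\dots,1)$ with a common tie-breaking rule. Then $p_0=1/t$ and $p_1=\dots=p_{k+1}$. Lemma \ref{lem:track} gives $p_1\sim t^{-1/k}$, so the distance to $NE$ is at least $(1-o(1))t^{-1/k}$.

\section{Generalizations}\label{sec:gen}
\subsection{Weighted Potential Games}
A weighted potential game becomes an exact potential game when each utility is multiplied by a suitable positive constant. This leaves best responses unchanged and alters $G$ by a bounded factor. Theorem \ref{thm:main} therefore holds for weighted potentials.

\subsection{Continuous Time}
A continuous-time FP path is an absolutely continuous solution of $dx/d\tau\in BR(x)-x$, where $BR$ is the mixed best response correspondence and the classes are singletons.

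\begin{theorem}
Along every continuous-time FP path in a weighted potential game,
\[
f^*-f(x(\tau))=O(e^{-\tau}),\qquad G(x(\tau))=O(e^{-2\tau/3}),\qquad d(x(\tau),NE)=O(e^{-\alpha\tau}),
\]
where $f^*$ is the limit of the potential and $\alpha>0$ depends on the game. With two players, $G(x(\tau))=O(e^{-\tau})$. On the other hand, for each $k\ge2$ the game \eqref{eq:slow} has a path with $d(x(\tau),NE)\ge e^{-\tau/k}$.
\end{theorem}

The last statement disproves Harris's conjecture in the form recorded in \cite{SK}.

\begin{proof}
We may assume that the potential is exact. The function $h=f^*-f\ge0$ satisfies $dh/d\tau=-G$ almost everywhere. By Lemma \ref{lem:gap}, $dh/d\tau\le-h+Ch^{1+\sigma}$ for large $\tau$. This gives first $h=O(e^{-\tau/2})$ and then $h=O(e^{-\tau})$.

In the time $t=e^\tau$ we have $d(tx)/dt\in X$, $df/dt=G/t$ and $\int_{T/2}^{2T}G\,dt=O(1)$. Let $M(u)$ be the length of the component of $\{t:G>u\}$ that contains $T$. The proof of Lemma \ref{lem:halve}, with integrals in place of sums, gives \eqref{eq:halve} without the term $\eta(T)$ whenever $0<M(u)\le T/4$. Define $u_j$ as in the proof of Theorem \ref{thm:main}, with $\omega(T)=1/T$ and $\eta=0$. Then $M(u_j)\to0$, so continuity of $G$ gives
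\[
G_T\le\sup_ju_j\le C\big(1/(\lambda T)+L\lambda^2\big).
\]
The bounds on the gap and the distance follow as before.

In the game \eqref{eq:slow}, put $p_0=e^{-\tau}$ and $p_i=e^{-\tau/k}$ for $i\ge1$. Player $0$ follows her dominant action. Each player $i\ge1$ is indifferent, and $dp_i/d\tau+p_i=(1-1/k)p_i\in[0,1]$. So this is an FP path. Its distance to $NE$ is at least $e^{-\tau/k}$.
\end{proof}

\section{Conclusions}\label{sec:conc}
In every potential game, exact and distributed ECFP, and in particular FP, drive the Nash gap to zero at rate $O((\log t/t)^{2/3})$. The exponent is optimal for exact play, and the whole bound is optimal when errors of order $1/t$ are admitted. Convergence to the equilibrium set cannot be strengthened to convergence to a point, and the distance to that set has no universal exponent.

Three questions are left open. We do not know whether the logarithm is needed for exact play. We do not know whether the continuous-time gap is always $O(e^{-\tau})$ when there are three or more players. Finally, we have not quantified how the constants depend on the number of players.

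\section*{Appendix}
\subsection*{Intermediate Results}
The first lemma uses two standard facts about semialgebraic sets \cite{BCR,vdD}. A semialgebraic family of nonempty sets has a semialgebraic selection. A bounded semialgebraic function of $h>0$ is, for small $h$, a convergent power series in $h^{1/\ell}$ for some integer $\ell\ge1$.

\begin{lemma}\label{lem:gap}
For every real number $f^*$ there are $\sigma,C,h_0>0$ such that $G(x)\ge h-Ch^{1+\sigma}$ whenever $x\in X$ and $h=f^*-f(x)\in(0,h_0)$.
\end{lemma}

\begin{proof}
Since $f(X)$ is an interval, we may assume that all small $h>0$ occur. For each such $h$, select semialgebraically a minimizer of $G$ on $\{x\in X:f(x)=f^*-h\}$. Substituting $h=s^\ell$ for a suitable $\ell$, we obtain a curve $x(s)$ that extends analytically to $s=0$.

For each coordinate $j$, let $R_j=\max_{j'}\partial_{j'}f-\partial_jf\ge0$, where $j'$ ranges over the coordinates in the same simplex as $j$. By \eqref{eq:grad}, $G=\sum_jx_jR_j$. The derivatives $x_j'(s)$ sum to zero in each simplex. So differentiating $f(x(s))=f^*-s^\ell$ gives
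\[
\ell s^\ell=\sum_jR_j\,sx_j'(s).
\]

Coordinates that vanish identically contribute nothing. Any other coordinate vanishes at $s=0$ to some order $\nu_j\ge0$, and then $sx_j'=(\nu_j+O(s))x_j$. If $\nu_j\le\ell$, its term is at most $(\ell+Cs)x_jR_j$. If $\nu_j>\ell$, its term is $O(s^{\ell+1})$, because $R_j$ is bounded. Hence
\[
\ell s^\ell\le(\ell+Cs)G(x(s))+Cs^{\ell+1}.
\]
This gives $G(x(s))\ge s^\ell-Cs^{\ell+1}$, which is the claim with $\sigma=1/\ell$.
\end{proof}

\begin{lemma}\label{lem:halve}
Let a sequence in $X$ satisfy \eqref{eq:update} and \eqref{eq:step}. There is a constant $C$, independent of $T$ and $u$, such that \eqref{eq:halve} holds whenever $1\le M(u)\le T/4$.
\end{lemma}

\begin{proof}
Write $M=M(u)$, and let the run be $\{t_1+1,\dots,t_2-1\}$. Then $t_1,t_2\in[3T/4,5T/4]$, $t_2-t_1\le2M$, and $G_{t_1},G_{t_2}\le u<\max_XG$.

Let $v\in X$ be the average of $s(t)$ over $t_1\le t<t_2$. By \eqref{eq:update},
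\[
\Delta:=x(t_2)-x(t_1)=\frac{t_2-t_1}{t_2}\big(v-x(t_1)\big)=\frac{t_2-t_1}{t_1}\big(v-x(t_2)\big).
\]
Apply the trapezoidal rule to the derivative of $f$ along the segment from $x(t_1)$ to $x(t_2)$. The rule is exact when $L=0$. Together with \eqref{eq:grad}, it gives
\begin{align*}
f_{t_2}-f_{t_1}&\le\tfrac12\ip{\nabla f(x(t_1))+\nabla f(x(t_2))}{\Delta}+CL\|\Delta\|^3\\
&\le u\,\frac{t_2-t_1}2\Big(\frac1{t_1}+\frac1{t_2}\Big)+CL(M/T)^3.
\end{align*}
Comparison with $\int_{t_1}^{t_2}dt/t$ shows that
\[
\frac{t_2-t_1}2\Big(\frac1{t_1}+\frac1{t_2}\Big)=\sum_{t=t_1}^{t_2-1}\frac1{t+1}+O\big((M/T)^3+M/T^2\big).
\]

Now sum \eqref{eq:step} over $t_1\le t<t_2$ and use $u/T=O(\eta(T))$. We obtain
\[
\sum_{t=t_1}^{t_2-1}\frac{G_t-u}{t+1}\le\frac{CM}T\,\Theta,\qquad \Theta:=(u+L)(M/T)^2+\eta(T).
\]
The first summand is at least $-C/T^2$, because $G$ is Lipschitz and $G_{t_1+1}>u$. The other summands are positive. Therefore
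\[
\sum_{t_1<t<t_2}(G_t-u)\le C'M\Theta
\]
for a constant $C'$. At most $M/2$ times in the run can then have $G_t>u+2C'\Theta$. The run for any higher threshold is contained in the present one, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:real}
Let $F$ be a polynomial of degree at most $n$, and let $Z$ be a polytope. For a vector $q$ indexed by the vertices of $Z$, put $\pi q=\sum_vq(v)v$. There is a symmetric $n$-player game, with these vertices as actions and with common utility $U$, such that whenever $\sum_vq(v)=1$,
\[
U(q,\dots,q)=F(\pi q),\qquad n\big[U(v,q,\dots,q)-U(q,\dots,q)\big]=\ip{\nabla F(\pi q)}{v-\pi q}.
\]
Moreover, any error in the state $\pi q$ within the affine hull of $Z$ can be produced by an error of the same order in $q$ that preserves $\sum_vq(v)$.
\end{lemma}

\begin{proof}
Multiply each monomial of $F(\pi q)$ by a power of $\sum_vq(v)$ to obtain a form of degree $n$. Let $U$ be its symmetric multilinear polarization. This gives the first identity. The second follows by differentiating in the direction from $q$ to the point mass at $v$. For the last claim, $\pi$ maps the vectors with zero sum onto the direction space of $Z$, so it has a linear right inverse there.
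\end{proof}

\begin{lemma}\label{lem:track}
Let $0<\beta<1$, and let $\xi(t+1)=(t\xi(t)+s(t))/(t+1)$ with $\xi(1),s(t)\in\{0,1\}$. Suppose that for every $\varepsilon>0$ and all large $t$, we have $s(t)=1$ if $t^\beta\xi(t)<1-\varepsilon$, and $s(t)=0$ if $t^\beta\xi(t)>1+\varepsilon$. Then $t^\beta\xi(t)\to1$.
\end{lemma}

\begin{proof}
The sequence $\Xi_t=t^\beta\xi(t)$ satisfies
\[
\Xi_{t+1}=\Big(\frac t{t+1}\Big)^{1-\beta}\Xi_t+s(t)(t+1)^{\beta-1}.
\]
Above $1+\varepsilon$ it is multiplied by factors that tend to $1$ and whose product is $0$. Below $1-\varepsilon$ it increases by $(1+o(1))t^{\beta-1}$, which tends to $0$ but is not summable. Between these levels it moves by $o(1)$. Hence it eventually stays in $[1-2\varepsilon,1+2\varepsilon]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{SKX} B. Swenson, S. Kar, and J. Xavier, ``Empirical centroid fictitious play: An approach for distributed learning in multi-agent games,'' arXiv:1304.4577.
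\bibitem{MS} D. Monderer and L. S. Shapley, ``Fictitious play property for games with identical interests,'' \emph{J. Econ. Theory}, vol. 68, 1996.
\bibitem{SKX2} B. Swenson, S. Kar, and J. Xavier, ``On robustness properties in empirical centroid fictitious play,'' arXiv:1504.00391.
\bibitem{SKXL} B. Swenson, S. Kar, J. Xavier, and D. S. Leslie, ``Robustness properties in fictitious-play-type algorithms,'' arXiv:1609.08830.
\bibitem{Harris} C. Harris, ``On the rate of convergence of continuous-time fictitious play,'' \emph{Games Econ. Behav.}, vol. 22, 1998.
\bibitem{SK} B. Swenson and S. Kar, ``On the exponential rate of convergence of fictitious play in potential games,'' arXiv:1707.08055.
\bibitem{PPSC} I. Panageas, N. Patris, S. Skoulakis, and V. Cevher, ``Exponential lower bounds for fictitious play in potential games,'' arXiv:2310.02387.
\bibitem{Wang} Y. Wang, ``Tie-breaking agnostic lower bound for fictitious play,'' preprint, 2025.
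\bibitem{ALW} J. Abernethy, J. Lazarsfeld, and A. Wibisono, ``Arbitrarily slow polynomial convergence of fictitious play,'' arXiv:2610.08768.
\bibitem{Moon} J. Moon, ``Zero-sum fictitious play cannot converge to a point,'' arXiv:2604.07544.
\bibitem{Harks} T. Harks, ``Last-iterate convergence of Frank--Wolfe for nonlinear variational inequalities on polytopes,'' arXiv:2610.17127.
\bibitem{BCP} J. Bolte, C. W. Combettes, and E. Pauwels, ``The iterates of the Frank--Wolfe algorithm may not converge,'' \emph{Math. Oper. Res.}, vol. 49, 2024.
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem{Kurdyka} K. Kurdyka, ``On gradients of functions definable in o-minimal structures,'' \emph{Ann. Inst. Fourier}, vol. 48, 1998.
\bibitem{RZ} F. Rinaldi and D. Zeffiro, ``Avoiding bad steps in Frank--Wolfe variants,'' arXiv:2012.12737.
\bibitem{JN} F. John and L. Nirenberg, ``On functions of bounded mean oscillation,'' \emph{Comm. Pure Appl. Math.}, vol. 14, 1961.
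\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}. Cambridge Univ. Press, 1998.
\end{thebibliography}

\end{document}
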